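\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Colorful Regular Graphs]{Colorful Regular Graphs\\ in Balanced Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of the edges of a complete graph is balanced if every vertex meets
every color equally often. Erd\H{o}s and Tuza asked whether a large balanced
coloring with $k$ colors must contain a colorful copy of any given graph with
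$k$ edges. The answer is known to be negative for most cliques. We prove that,
for each $d\ge2$, it is positive for all but finitely many $d$-regular graphs of
girth at least $11$. The proof attaches a finite abelian group to the coloring,
shows that a single equation in this group is the only obstacle, and solves the
equation by using the exactness of the balance.

We then show that the answer is negative for expanders of logarithmic degree,
whatever their girth, and for infinitely many graphs of maximum degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-colored complete graph is \emph{colorful}, or rainbow, if
no two of its edges have the same color. Ball, Pultr and Vojt\v{e}chovsk\'y
\cite{BPV} studied the colorings from which colorful cycles of certain lengths
are missing. Their coloring without colorful squares is lopsided, as is the
coloring without colorful hexagons found by Alexeev \cite{Alexeev}: one color
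takes about half of the edges, and the other colors are stars. One may suspect
that a coloring which treats all colors alike has no room to avoid anything.

Erd\H{o}s and Tuza \cite{ET} made this suspicion precise. A coloring of the
complete graph on $n=kt+1$ vertices with $k$ colors is \emph{balanced} if every
vertex lies on exactly $t$ edges of each color. Call a graph $F$ with $k$ edges
\emph{unavoidable} if every balanced coloring with $k$ colors and sufficiently
many vertices contains a colorful copy of $F$, and \emph{avoidable} otherwise.
Such a copy must use every color, with none to spare. Erd\H{o}s and Tuza asked
whether every graph is unavoidable. We answer their question for the large
regular graphs of fixed degree without short cycles.

\begin{theorem}\label{Thm:Main}
For every $d\ge2$ there is a $k_0(d)$ such that every $d$-regular graph of girth
at least $11$ with at least $k_0(d)$ edges is unavoidable.
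\end{theorem}

No connectivity, bipartiteness or separability is assumed. For $d=2$ the theorem
provides disjoint cycles of any prescribed lengths, each at least $11$, which
together use every color once. For $d\ge3$ it applies, for instance, to
expanders, in which no vertex can be moved without changing $d$ colors at once.

In Section \ref{Sec:Group} we attach to a balanced coloring an abelian group of
exponent dividing $d$, and prove that its relations can be realized with very
few colors. The colors of a $d$-regular subgraph must satisfy an equation in this
group, and Section \ref{Sec:Sum} shows that the equation can always be met. This
is the only place where the balance has to be exact. Section \ref{Sec:Tiles}
builds a structure that uses up the last colors, Section \ref{Sec:Bulk} embeds
most of $F$, and Section \ref{Sec:Proof} puts the pieces together. Section
\ref{Sec:Limits} marks the limits of the theorem: $k_0(d)$ can be exponential in
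$d$, and bounded degree alone is not enough. Small graphs, the hexagon among
them, remain out of reach.

The study of colorings without colorful triangles goes back to Gallai
\cite{Gallai}. Forests are trivially unavoidable, and Erd\H{o}s and Tuza
\cite{ET} showed that the triangle and the square are; Erd\H{o}s repeated the
general question in \cite{Erdos}. Axenovich and Clemen \cite{AC} proved that most
cliques are avoidable, and Clemen and Wagner \cite{CW} added $K_4$. We know of no
earlier positive result for an infinite family of graphs of minimum degree at
least $3$. For proper colorings with colors to spare, see the rainbow blow-up
lemma of Ehard, Glock and Joos \cite{EGJ} and the recent proof of Andersen's
conjecture for large $n$ \cite{BMMP}. Our proof uses the absorbing method of
R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The idea of absorbing sets with a
prescribed sum comes from M\"uyesser and Pokrovskiy \cite{MP}, who also use
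statements like Lemma \ref{Lem:Match}. The idea of extracting algebraic
structure from an arbitrary coloring comes from Montgomery \cite{Montgomery}.

\section{Preparing the ground}\label{Sec:Ground}

Until the end of Section \ref{Sec:Proof}, $d\ge2$ is fixed, $k$ is large in terms
of $d$, and $n=kt+1$ is large in terms of $k$. We are given a balanced coloring
of the complete graph $K$ on an $n$-set $V$, with color set $\Gamma$,
$|\Gamma|=k$, and a $d$-regular graph $F$ of girth at least $11$ with $k$ edges.
The letters $\alpha$, $\beta$ denote colors, and upper-case Greek letters denote
sets of colors. The symbols $O$ and $o$ refer to $k\to\infty$, with constants
depending only on $d$ and on parameters declared to be fixed, while $O_k(1)$ is
bounded as $n\to\infty$. An event is \emph{likely} if its probability is
$1-o(1)$. Logarithms are binary. We set
\[
\varepsilon=k^{-10},\quad b=(d-1)+(d-1)^2+(d-1)^3,\quad
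\delta=\frac1{120b},\quad \lambda=k^{1-2\delta}.
\]

We quote two theorems. The second is a weak form of the bound in \cite{MR}.

\begin{theorem}[Kneser \cite{Kneser}]\label{Thm:Kneser}
If $A_1,\dots,A_m$ are nonempty subsets of a finite abelian group whose sum $S$
has trivial stabilizer, then $|S|\ge1+\sum_i(|A_i|-1)$.
\end{theorem}

\begin{theorem}[Molloy and Reed]\label{Thm:MR}
Fix $r\ge2$. If an $r$-uniform hypergraph has maximum degree at most $D$, and any
two vertices lie in at most $D^{1/10}$ edges, then its edges can be partitioned
into $D+O(D^{1-1/(2r)})$ matchings.
\end{theorem}

The next lemma allows us to look for homomorphisms instead of embeddings. We
will often send many vertices of $F$ to the same place.

\begin{lemma}\label{Lem:Clean}
There are a set $X\subseteq V$, a set of \emph{firm} edges inside $X$, and for
each $u\in V$ a set of edges from $u$ to $X$, said to be \emph{anchored at $u$},
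with these properties.
\begin{enumerate}
\item In each color, every vertex of $X$ lies on at least $(1-\varepsilon)t$ firm
edges, and at least $(1-\varepsilon)t$ edges are anchored at every vertex of $V$.
\item Let $f\colon V(F)\to V$ send the edges of $F$ to edges of distinct colors.
Let $f$ be injective on a set $T\subseteq V(F)$, no two members of which have a
common neighbor outside $T$. Suppose that $f(p)f(p')$ is firm for each edge $pp'$
with $p,p'\notin T$, and anchored at $f(p)$ for each edge with $p\in T$,
$p'\notin T$. Then $K$ contains a colorful copy of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho$ small in terms of $k$. By the multicolor regularity lemma \cite{KS},
split $V$ into at least $1/\rho$ and at most $O_k(1)$ nearly equal clusters, so
that all but a $\rho'$-fraction of the pairs of clusters are $\rho'$-regular in
every color, where $\rho'$ is small in terms of $\rho$ and $k$. An edge is
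\emph{dense} if it lies in such a pair and its color has density at least $\rho$
there. Only $O(k\rho n^2)$ edges are not dense. Let $X$ consist of the vertices on
at most $\varepsilon t/2$ such edges, so that $|V\sm X|\le\varepsilon t/2$. The
firm edges are the dense edges inside $X$. An edge $uy$ with $y\in X$ is anchored
at $u$ if $u$ is joined in its color to at least a $\rho$-fraction of the cluster
of $y$. Then (1) holds.

For (2), keep $f$ on $T$. Every $p'\notin T$ is to be embedded in the cluster of
$f(p')$, and, if it has a neighbor $p\in T$, in the part of that cluster joined to
$f(p)$ in the color of $f(p)f(p')$. These target sets have relative size at least
$\rho$, so the usual greedy embedding into regular pairs \cite{KS} succeeds.
\end{proof}

A \emph{random vertex} is a uniformly distributed element of $X$. For fixed
$x\in X$ and random $y$, the edge $xy$ is firm of color $\alpha$ with probability
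$(1+O(\varepsilon))/k$. By averaging, we can therefore fix \emph{hubs}
$z_1,\dots,z_{d-1}\in X$ such that, for $i\ne j$, a random vertex is joined to
$z_i$ and $z_j$ in the same color with probability $O(1/k)$.

\begin{lemma}\label{Lem:Fresh}
Consider a graph with $O(1)$ edges, some of whose vertices are mapped into $X$
while the others are \emph{free}. Suppose that every edge has a free end, and
that for any two edges, either one has a free end not on the other, or they join
one free vertex to two different hubs. There is a constant $c>0$ such that, for
every $\Delta$ with $|\Delta|\le ck$, the free vertices can be mapped into $X$ so
that the edges become firm edges of distinct colors outside $\Delta$.
\end{lemma}

\begin{proof}
Map the free vertices to independent random vertices. The probability of failure
is $O(|\Delta|/k+1/k)$.
\end{proof}

For a sequence $\omega$ of $m$ colors and $Y\subseteq X$, let $N_\omega(Y)$ be the
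set of ends of the firm walks that start in $Y$ and have color sequence $\omega$.
Counting edges gives
\begin{equation}\label{Eq:Grow}
|N_\omega(Y)|\ge(1-\varepsilon)^m|Y|.
\end{equation}

\section{The group of a balanced coloring}\label{Sec:Group}

Let $[x]\in\mathbb{Z}^X$ be the unit vector of $x$, let $\partial(xy)=[x]+[y]$,
and let $\cZ$ be the group of vectors with coordinate sum $0$. A vector has
\emph{length at most $l$} if it is a sum of $l$ vectors $[x]-[y]$. Congruences are
modulo $d\cZ$. An \emph{$\alpha$-relation} is a vector $\partial e-\partial e'$,
where $e$ and $e'$ are firm edges of color $\alpha$, possibly equal. Let
$D(\Omega)$ be the set of vectors congruent to a sum of one $\alpha$-relation for
each $\alpha\in\Omega$. Then $D(\Omega)=-D(\Omega)$, $D$ is monotone, and
$D(\Omega)+D(\Omega')=D(\Omega\cup\Omega')$ for \emph{disjoint} $\Omega$,
$\Omega'$.

Let $\cL(\Delta)$ be generated by $d\cZ$ and the $\alpha$-relations with
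$\alpha\notin\Delta$. Fix a base vertex $o\in X$, and let
$\varphi(x)\in\cZ/\cL(\Delta)$ be the class of $[x]-[o]$. For
$\alpha\notin\Delta$, all firm edges $xy$ of color $\alpha$ give the same element
\[
g(\alpha)=\varphi(x)+\varphi(y).
\]

\begin{lemma}\label{Lem:Index}
If $|\Delta|\le k/10$ then $\varphi$ maps $X$ onto $\cZ/\cL(\Delta)$, this group
has order at most $k$, and the sizes of the fibers of $\varphi$ agree up to a
factor $1+O(\varepsilon)$.
\end{lemma}

\begin{proof}
Every $x\in X$ is reached from $o$ by a firm walk of length two with colors
$\alpha,\beta\notin\Delta$, and then $\varphi(x)=g(\beta)-g(\alpha)$. The
operation $N_{(\alpha,\beta)}$ sends the fiber of any $h$ into that of
$h+\varphi(x)$. Since the $\varphi(x)$ generate the group, $\varphi$ is onto, and
\eqref{Eq:Grow} compares the fibers. Each fiber contains the firm
$\alpha$-neighbors of some vertex, so there are at most
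$n/((1-\varepsilon)t)<k+1$ fibers.
\end{proof}

Start with $\Upsilon=\emptyset$, and add at most $\lambda$ colors to $\Upsilon$
whenever this makes $\cL(\Upsilon)$ smaller. Each step at least doubles the index.
We arrive at a set $\Upsilon$ with $|\Upsilon|\le\lambda\log k\le k^{1-\delta}$
and
\begin{equation}\label{Eq:Stable}
\cL(\Upsilon\cup\Delta)=\cL(\Upsilon)\quad\text{whenever }|\Delta|\le\lambda.
\end{equation}
From now on $\cL=\cL(\Upsilon)$ and $G=\cZ/\cL$, and $\varphi$, $g$ refer to this
group. Note that $dG=0$. For each $\alpha\in\Gamma$ fix a firm edge
$e_\alpha=xy$ of color $\alpha$, and put $g(\alpha)=\varphi(x)+\varphi(y)$; this
extends $g$ to $\Upsilon$. We write $g(\Omega)=\sum_{\alpha\in\Omega}g(\alpha)$.

The aim of this section is to realize short vectors of $\cL$ with few colors, each
used only once. Say that a sequence $\omega$ of distinct colors \emph{carries}
$\bw\in\cZ$ if $[y']-[y]-\bw\in D(\omega)$ whenever a firm walk with color
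sequence $\omega$ leads from $y$ to $y'$.

\begin{lemma}\label{Lem:Carry}
If a firm walk of even length with distinct colors leads from $x$ to $x'$, then
its color sequence carries $[x']-[x]$. Every vector of length at most
$l\le\sqrt{k}$ is carried by a sequence of $4l$ colors that avoids any given set
of $O(k^{1-\delta})$ colors.
\end{lemma}

\begin{proof}
The alternating sum of the vectors $\partial e$ along a walk of even length is the
difference of its ends. This proves the first claim. For the second, use Lemma
\ref{Lem:Fresh} to find a walk of length four for each of the $l$ terms, with
disjoint colors, and concatenate the color sequences.
\end{proof}

We first allow colors to be repeated.

\begin{lemma}\label{Lem:Short}
There is an $M=O(\log^2k)$ such that, for every $\Delta$ with
$|\Delta|\le\lambda$, every vector $[x]-[o]\in\cL$ is congruent to a sum of $M$
relations with colors outside $\Upsilon\cup\Delta$.
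\end{lemma}

\begin{proof}
Work in $\cZ/d\cZ$, and let $\|\bw\|$ be the least number of such relations with
sum $\bw$, or $\infty$. This function is symmetric and subadditive. By Lemma
\ref{Lem:Carry}, a vector of length at most $l\le\sqrt k$ is within distance $4l$
of some $[y]-[o]$. That vector is carried by one of at most $k^4$ sequences of
four colors, and two vectors carried by the same such sequence are within distance
$8$. Hence among more than $k^4$ vectors of length at most $l$, two are within
distance $8l+8$.

Let $s_0=\lfloor4\log k\rfloor+1$ and $\rho=8s_0+8$. Take a maximal list
$\bb_1,\dots,\bb_s$ of vectors of the form $[x]-[o]$ whose $2^s$ subset sums are
pairwise more than $\rho$ apart. Then $s<s_0$. By maximality, every $[x]-[o]$ is
within distance $\rho$ of an element of the subgroup $B$ generated by the $\bb_i$.
The vectors $[x]-[o]$, $x\ne o$, form a basis of $\cZ/d\cZ$ over
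$\mathbb{Z}/d\mathbb{Z}$, so these approximations extend to a homomorphism
$\psi\colon\cZ/d\cZ\to B$.

If $\bw$ is a relation with color outside $\Upsilon\cup\Delta$, then
$\|\psi(\bw)\|\le4\rho+1$. By \eqref{Eq:Stable} such vectors $\psi(\bw)$ generate
$\psi(\cL)$, and since $|B|\le d^s$, at most $s\log d$ of them suffice. So every
element of $\psi(\cL)$ has norm at most $ds(4\rho+1)\log d$. If $[x]-[o]\in\cL$,
it is within distance $\rho$ of such an element. Pad with zero relations to get
exactly $M$ terms.
\end{proof}

To remove the repetitions, put $X_0=\varphi^{-1}(0)$ and
\[
Y(\Omega,\bw)=\{y\in X:[y]-[o]-\bw\in D(\Omega)\}.
\]
If $\omega$ carries $\bw'$ and is disjoint from $\Omega$, then
\begin{equation}\label{Eq:Shift}
N_\omega(Y(\Omega,\bw))\subseteq Y(\Omega\cup\omega,\bw+\bw').
\end{equation}

\begin{lemma}\label{Lem:Cover}
If $|\Delta|\le2\lambda/3$, there is a set $\Omega$ of $O(\log^5k)$ colors outside
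$\Upsilon\cup\Delta$ such that $Y(\Omega,0)\subseteq X_0$ and
$|Y(\Omega,0)|\ge0.9|X_0|$.
\end{lemma}

\begin{proof}
Let $\eta=1/(100M)$, and call a color \emph{new} if it lies outside
$\Upsilon\cup\Delta\cup\Omega$. Start with $\Omega=\{\alpha\}$. Then $Y(\Omega,0)$
contains all firm $\alpha$-neighbors of a firm $\alpha$-neighbor of $o$, so it has
at least $(1-\varepsilon)t$ elements. Add at most $30M$ new colors to $\Omega$
whenever this enlarges $Y(\Omega,0)$ by a factor at least $1+\eta$. The process
stops after $O(M\log k)$ steps. Let $Y=Y(\Omega,0)\subseteq X_0$ be the final set.

We claim that for new colors $\alpha$, $\beta$ with $g(\alpha)=g(\beta)$,
\begin{equation}\label{Eq:Inv}
|N_{(\alpha,\beta)}(Y)\sm Y|\le0.03|Y|.
\end{equation}
If $\alpha=\beta$ then both $Y$ and $N_{(\alpha,\alpha)}(Y)$ lie in
$Y(\Omega\cup\{\alpha\},0)$, and we are done. Otherwise a firm walk with colors
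$\alpha,\beta$ leads from $o$ to some $x\in X_0$. By Lemma \ref{Lem:Short},
$[x]-[o]$ is congruent to a sum of $M$ relations with new colors
$\alpha_1,\dots,\alpha_M$, not necessarily distinct. Let $\bw_i$ be the sum of the
first $i$ of them. Let $\omega_0$ be empty and $\omega_M=(\alpha,\beta)$. For
$0<i<M$, let $\omega_i$ be a sequence of at most $8M$ new colors that carries
$\bw_i$ and avoids $\alpha_{i+1}$. Put $Y_i=N_{\omega_i}(Y)$, so that
$|Y_i|\ge(1-\eta)|Y|$.

By \eqref{Eq:Shift}, both $Y_{i-1}$ and $Y_i$ lie in
\[
Y(\Omega\cup\omega_{i-1}\cup\omega_i\cup\{\alpha_i\},\bw_i).
\]
Apply to this set a sequence of at most $8M$ further new colors carrying $-\bw_i$.
By \eqref{Eq:Grow}, \eqref{Eq:Shift} and the choice of $\Omega$, the set has at
most $(1+2\eta)|Y|$ elements. Thus $|Y_i\sm Y_{i-1}|\le3\eta|Y|$, and summation
gives \eqref{Eq:Inv}.

Now count the firm walks $y,u,y'$ with $y\in Y$, $y'\in X_0\sm Y$ and new colors.
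There are at least $|Y|\,|X_0\sm Y|\,n/2$ of them. The two colors of such a walk
have the same $g$-value, and by \eqref{Eq:Inv} each pair of colors accounts for at
most $0.03|Y|t^2$ walks. The new colors with a given $g$-value lead from $o$ into
one fiber of $\varphi$, so there are at most $1.01|X_0|/t$ of them. Hence at most
$1.01k|X_0|/t$ pairs occur, and $|X_0\sm Y|\le0.1|X_0|$.
\end{proof}

\begin{proposition}\label{Pr:Relations}
Let $\bw\in\cL$ have length at most $\log^2k$, and let $|\Delta|\le\lambda/2$.
Then $\bw\in D(\Omega)$ for some set $\Omega$ of $O(\log^5k)$ colors outside
$\Upsilon\cup\Delta$.
\end{proposition}

\begin{proof}
Take disjoint sets $\Omega_1$, $\Omega_2$ from Lemma \ref{Lem:Cover}, and a
sequence $\omega$ carrying $\bw$ that avoids them and $\Upsilon\cup\Delta$. The
sets $Y(\Omega_1\cup\omega,\bw)$ and $Y(\Omega_2,0)$ lie in $X_0$, and each has
more than $|X_0|/2$ elements. A common element shows that
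$\bw\in D(\Omega_1\cup\omega\cup\Omega_2)$.
\end{proof}

\section{Correcting the sum}\label{Sec:Sum}

If $F$ is mapped to firm edges whose colors lie outside $\Upsilon$, then the
$g$-values of these colors add up to $d\sum_p\varphi(f(p))=0$. But $g(\Gamma)$ need
not vanish. We will make up the difference with a few exceptional pieces.

\begin{definition}
A \emph{fixture} is either a \emph{star}, consisting of $d$ edges anchored at a
vertex $u$, or a \emph{double star}, consisting of any edge $uu'$ of $K$ together
with $d-1$ edges anchored at each of $u$ and $u'$. Its colors must be distinct. We
call $u$, $u'$ its \emph{centers}, and the far ends of its anchored edges, counted
with multiplicity, its \emph{leaves}. Its \emph{defect} is the sum of $g$ over its
colors minus the sum of $\varphi$ over its leaves. Fixtures are \emph{disjoint} if
they share no color and no center.
\end{definition}

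\begin{proposition}\label{Pr:Sum}
There are $O(\log^4k)$ pairwise disjoint fixtures whose defects add up to
$g(\Gamma)$.
\end{proposition}

\begin{proof}
Put $\ell=\log^4k$. We proceed in four steps.

\smallskip\emph{Step 1: passing to a quotient.}
For $\Delta\subseteq\Gamma$ and $Z\subseteq V$, let $H(\Delta,Z)\le G$ be generated
by the defects of the fixtures with no color in $\Delta$ and no center in $Z$.
Arguing as for \eqref{Eq:Stable}, we find $\Delta$ and $Z$, each of size at most
$\ell$, such that $H=H(\Delta,Z)$ does not change when at most $\log^3k$ elements
are added to each.

There is a family $\mathcal{F}$ of $O(\log^2k)$ disjoint fixtures, avoiding
$\Delta$ and $Z$, such that every element of $H$ is the total defect of a
subfamily. Indeed, suppose that the set $A$ of total defects obtained so far has
$|A|\le|H|/2$. By averaging, $|(A+h)\sm A|\ge|A|/2$ for some $h\in H$. The
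fixtures still available generate $H$, so $h$ is a sum of at most $d\log k$ of
their defects. Adding a suitable one of them therefore enlarges $A$ by a factor
$1+1/(2d\log k)$. After $O(\log^2k)$ steps $|A|>|H|/2$, and two such families
together produce all of $H$.

It now suffices to reach $g(\Gamma)$ modulo $H$ with fixtures disjoint from
$\mathcal{F}$. Let $J$ be any quotient of $G/H$, put $q=|J|$ and $\kappa=k/q$, and
read $g$, $\varphi$ and all defects in $J$.

The \emph{reading} of an edge $uy$ anchored at $u$, of color $\alpha\notin\Delta$,
is $g(\alpha)-\varphi(y)$. If $u\notin Z$ then all readings at $u$ agree, as we see
by comparing two stars that differ in one edge. For $u\in X\sm Z$ the common
reading is $\varphi(u)$, and for the other $u\notin Z$ we denote it by
$\varphi(u)$ as well. The \emph{value} of an edge $uu'$ of $K-Z$ is
$\varphi(u)+\varphi(u')$. If this edge has color $\alpha$ and is completed to a
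double star with colors outside $\Delta$, the defect is
\begin{equation}\label{Eq:Defect}
g(\alpha)+(d-1)(\varphi(u)+\varphi(u'))=g(\alpha)-\varphi(u)-\varphi(u').
\end{equation}
In particular, \emph{every} edge of $K-Z$ with color $\alpha\notin\Delta$ has value
$g(\alpha)$.

Let $n_h$ be the number of $u\in V\sm Z$ with $\varphi(u)=h$. Counting edges of a
color $\alpha\notin\Delta$ gives $\sum_h|n_h-n_{g(\alpha)-h}|\le2\ell$. As in Lemma
\ref{Lem:Index}, every element of $J$ is $g(\beta)-g(\alpha)$ with
$\alpha,\beta\notin\Delta$. So each map $h\mapsto a-h$ is a composite of three maps
$h\mapsto g(\alpha)-h$, and
\begin{equation}\label{Eq:Classes}
\sum_{h\in J}|n_h-n_{a-h}|\le6\ell\qquad(a\in J).
\end{equation}
In particular $n_h=n/q+O(\ell)$.

\smallskip\emph{Step 2: the support graph.}
For $J=G/H$, form a bipartite graph between $\Gamma$ and $J$ by joining $\alpha$ to
$a$ if $K-Z$ has $k$ disjoint edges of color $\alpha$ and value $a$. Let $A_\alpha$
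be the neighborhood of $\alpha$. Thus $A_\alpha=\{g(\alpha)\}$ for
$\alpha\notin\Delta$. After deleting a set of $z=O_k(1)$ vertices that includes
$Z$, the color of every remaining edge is joined to its value. Among the ordered
pairs of distinct remaining vertices, the numbers with color $\alpha$ and with
value $a$ are, respectively,
\[
\frac{(n-1)(n-2z)}{k}+O_k(1)\quad\text{and}\quad
\frac{n^2-2zn}{q}-\frac{n\,\mathbf{1}_{a\in2J}}{|2J|}+O_k(1).
\]
Comparing the coefficients of $n^2$ and of $n$ yields two facts.
\begin{enumerate}
\item[(a)] Any $s$ colors have at least $s/\kappa$ neighbors.
\item[(b)] If a component has color set $\Sigma$ and value set $Q$, then
$|\Sigma|/k=|Q|/q=|Q\cap2J|/|2J|$.
\end{enumerate}
Both facts persist when edges are added to the graph, and when $J$ is replaced by
a quotient and the graph by its image.

Call $J$ \emph{easy} if $q$ is odd and divides $k$. Then (a) and Hall's theorem
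assign exactly $\kappa$ colors to each value. Since the elements of $J$ add up to
$0$, we get $0\in\sum_\alpha A_\alpha$. If $J$ is not easy, then by (b) every
component has at least two values. It therefore contains a color of $\Delta$, and
there are at most $\ell$ components.

Suppose that $G/H$ is not easy. Call an edge of $K-Z$ \emph{crossing} if its color
and its value lie in different components; its color is then in $\Delta$. As long
as there is a crossing edge that avoids the centers of $\mathcal{F}$ and the edges
picked earlier, pick it and join its color to its value. This happens at most
$\ell$ times. Afterwards the crossing edges are covered by $3\ell$ vertices, so
there are at most $3\ell^2t$ of them.

\smallskip\emph{Step 3: a sumset.}
Treat the vertices $u\in Z$ in turn. An edge anchored at $u$ is \emph{available} if
its color is not in $\Delta$, not in a fixture of $\mathcal{F}$, and not on an edge
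selected earlier. Select $d-1$ available edges of distinct colors. Then sample
$\lfloor\sqrt k\rfloor$ edges independently and uniformly from those still
available, and select them too. Each sampled edge forms a star with the first
$d-1$. Let $E_u$ consist of $0$ and the defects of these stars, and let $R_u$ be
the set of readings of the sampled edges. We can arrange the following.
\begin{enumerate}
\item[(c)] In every quotient $J$ in which $|R_u|\le\ell$, all but $k^{-0.3}n$ of
the edges at $u$ have a reading, and this reading lies in $R_u$.
\end{enumerate}
Indeed, only $O(k^{-0.4}n)$ edges at $u$ are unavailable. There are
$\exp(O(\log^5k))$ ways to choose a quotient and at most $\ell$ of its elements,
while a given set of $k^{-0.3}n/2$ available edges is missed by the sample with
probability at most $\exp(-k^{0.2}/3)$.

Let $S=\sum_{\alpha\in\Gamma}A_\alpha-\sum_{u\in Z}E_u$. \emph{It is enough to
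prove that $0\in S$ in $G/H$.} For suppose that $\sum_\alpha a_\alpha=\sum_u y_u$
with $a_\alpha\in A_\alpha$ and $y_u\in E_u$. For each $\alpha\in\Delta$ take an
edge of $K-Z$ with color $\alpha$ and value $a_\alpha$, using the picked edges
where necessary, so that these edges are disjoint and avoid the centers of
$\mathcal{F}$. For each $u\in Z$ with $y_u\ne0$ take a star of defect $y_u$.
Complete the edges to double stars with unused colors. By \eqref{Eq:Defect}, the
total defect is
\[
\sum_{\alpha\in\Delta}(g(\alpha)-a_\alpha)+\sum_uy_u=g(\Gamma).
\]

Suppose then that $0\notin S$, and let $J$ be the quotient of $G/H$ by the
stabilizer of $S$. Still $0\notin S$ in $J$, so neither $G/H$ nor $J$ is easy. Let
the support graph of $J$ have $c$ components. Then $c\le\ell$ and $q\ge2c$. The
graph has at least $k+q-c$ edges, so $\sum_\alpha(|A_\alpha|-1)\ge q-c$. Theorem
\ref{Thm:Kneser} now gives
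\[
\sum_{u\in Z}(|R_u|-1)\le\sum_{u\in Z}(|E_u|-1)\le c-2.
\]
In particular $c\ge2$, and (c) applies to every $u\in Z$. Call $u\in Z$ \emph{wild}
if $|R_u|\ge2$, and let $R$ be the union of the sets $R_u$ over the wild $u$. Then
$|R|\le2(c-2)\le\min(q-4,2\ell)$, whence
\begin{equation}\label{Eq:Room}
|J\sm R|\ge q/\ell.
\end{equation}

\smallskip\emph{Step 4: the contradiction.}
If $u\in Z$ is not wild, let $\varphi(u)$ be the only element of $R_u$. Let $V_h$
be the set of nonwild vertices $u\in V$ with $\varphi(u)=h$, and let $N_h=|V_h|$.
Then \eqref{Eq:Classes} holds for the $N_h$ with $8\ell$ in place of $6\ell$. Call
an edge of color $\alpha$ \emph{proper} in the following three cases:
\begin{itemize}
\item its ends are not wild, $\alpha\notin\Delta$, and its value is $g(\alpha)$;
\item its ends are not wild, $\alpha\in\Delta$, and its value lies in the component
of $\alpha$;
\item it joins a wild vertex to some $V_h$, $\alpha\notin\Delta$, and
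$g(\alpha)-h\in R$.
\end{itemize}
By Step 2 and (c), at most $k^{-0.29}n$ edges are improper. Let $i_\alpha(h)$ be the
number of ends in $V_h$ of improper edges of color $\alpha$.

Fix $h\notin R$. For $\alpha\notin\Delta$, let $w_\alpha$ be the number of proper
$\alpha$-edges from $V_h$ to wild vertices, and let $j=g(\alpha)-h$. Because
$h\notin R$, every proper $\alpha$-edge from $V_j$ goes to $V_h$. Counting the
$\alpha$-edges between $V_h$ and $V_j$ from both sides gives
\begin{equation}\label{Eq:Wild}
|w_\alpha-t(N_h-N_j)|\le i_\alpha(h)+i_\alpha(j).
\end{equation}
Next take a component with color set $\Sigma$ and value set $Q$, so that
$|\Sigma|=\kappa|Q|$. Count the ordered pairs of distinct nonwild vertices that
start in $V_h$ and have value in $Q$. Up to an error $\sum_\alpha i_\alpha(h)$,
\begin{equation}\label{Eq:Pairs}
N_h\Big(\sum_{a\in Q}N_{a-h}-\mathbf{1}_{2h\in Q}\Big)
=t\kappa|Q|N_h-\sum_{\alpha\in\Sigma\sm\Delta}w_\alpha.
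\end{equation}
Let $k_a$ be the number of colors outside $\Delta$ with $g$-value $a$. By (a),
$k_a\le\kappa$, and $\sum_a(\kappa-k_a)=|\Delta|\le\ell$. Substitute
\eqref{Eq:Wild} in \eqref{Eq:Pairs}, and write $tk_a=N_h-(N_h-tk_a)$. We obtain
\[
N_h\,\big|\,|Q|(N_h-\kappa t)-\mathbf{1}_{2h\in Q}\,\big|\le\mathcal{E}(h),
\]
where
\begin{multline*}
\mathcal{E}(h)=2\sum_\alpha i_\alpha(h)
+\sum_{\alpha\notin\Delta}i_\alpha(g(\alpha)-h)\\
+\sum_{a\in J}|N_h-tk_a|\,|N_h-N_{a-h}|.
\end{multline*}
Since $|N_h-tk_a|\le t(\kappa-k_a)+O(\ell)$, we have
$\sum_{h\in J}\mathcal{E}(h)=O(k^{-0.29}n)$. By \eqref{Eq:Room} we can choose
$h\notin R$ so that, for every component,
\begin{equation}\label{Eq:Final}
|Q|(N_h-\kappa t)=\mathbf{1}_{2h\in Q}+O(k^{-0.28}).
\end{equation}

Sum over the at most $\ell$ components. The integer
$q(N_h-\kappa t)=qN_h-(n-1)$ is $1+o(1)$, so it equals $1$. As $q>1$, the number
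$\kappa$ is not an integer. Let $\theta>0$ be its fractional part. Then
$q\theta\le\sum_a(\kappa-k_a)\le\ell$. For every component $\kappa|Q|$ is an
integer, so $|Q|\ge1/\theta\ge q/\ell$. But some component does not contain $2h$,
and for it \eqref{Eq:Final} says that $|Q|/q=O(k^{-0.28})$. This is the desired
contradiction.
\end{proof}

\section{Tiles}\label{Sec:Tiles}

\begin{definition}
Take the rooted tree of depth $3$ in which every nonleaf has $d-1$ children; it has
$b$ edges. A \emph{cap at $y$} is a map of this tree into $X$ that sends the root
to $y$, the children of each vertex of depth $2$ to the hubs $z_1,\dots,z_{d-1}$,
and the edges to firm edges of distinct colors outside $\Upsilon$. A \emph{tile}
consists of a firm \emph{central} edge and a cap at each of its ends, with $2b+1$
distinct colors outside $\Upsilon$.
\end{definition}

We identify caps and tiles with their color sets, and call a set of colors
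\emph{tileable} if it is a disjoint union of tiles. The inner vertices of a tile
have degree $d$, so every tile has the same $g$-sum
\[
\tau=2(d-1)^2\sum_i\varphi(z_i).
\]
Lemma \ref{Lem:Fresh} provides a constant $c_1>0$ with the following property.
Avoiding any given $O(k^{1-\delta})$ other colors, we can find $c_1k$ disjoint caps
at any $y\in X$, and $c_1k$ tiles that have a given central color
$\alpha\notin\Upsilon$ and are otherwise disjoint.

Say that $\Sigma\subseteq\Gamma\sm\Upsilon$ \emph{supplies} $\ba\in\mathbb{Z}^X$ if
$\Sigma$ can be partitioned into caps and single colors, and a firm edge can be
chosen in each single color, so that
\[
\ba=\sum_{\text{caps}}[\text{root}]-\sum_{\text{chosen edges}}\partial e.
\]
Supplies add under disjoint unions, and a set that supplies $0$ is tileable. A cap
at $y$ supplies $[y]$, while a firm edge $yy'$ together with a cap at $y'$ supplies
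$-[y]$. So any vector $\ba$ with $O(\log^5k)$ as its $\ell^1$-norm $\|\ba\|_1$ is
supplied by $O(\|\ba\|_1)$ colors, which may be chosen to avoid any given
$O(k^{1-\delta})$ colors.

\begin{lemma}\label{Lem:Switch}
Let $\bw\in\cL$ have length at most $\log^2k$, and let $|\Delta|\le\lambda/2$. There
is a set of $O(\log^5k)$ colors outside $\Upsilon\cup\Delta$ that supplies both $0$
and $\bw$.
\end{lemma}

We call such a set a \emph{switch for $\bw$}.

\begin{proof}
Proposition \ref{Pr:Relations} gives a set $\Omega$ and firm edges $e'_\alpha$,
$e''_\alpha$ of color $\alpha$ such that
\[
\bw=\sum_{\alpha\in\Omega}(\partial e'_\alpha-\partial e''_\alpha)+d\bw',
\]
where $\bw'\in\cZ$ has length $O(\log^5k)$. The set $\Omega$ supplies two vectors
that differ by the first sum.

To account for $d\bw'$, consider caps at $y$ and at $y'$ that agree below the root,
with the children of the root at $u_1,\dots,u_{d-1}$. Suppose that the $b+d-1$
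colors involved are distinct. Together they supply both
\[
[y]-\sum_i\partial(y'u_i)\quad\text{and}\quad[y']-\sum_i\partial(yu_i),
\]
and these vectors differ by $d([y]-[y'])$. Given any $y$ and $y''$, Lemma
\ref{Lem:Fresh}, with $y'$ free, provides such configurations for $y,y'$ and for
$y',y''$, in unused colors. Do this for each term $[y]-[y'']$ of $\bw'$.

We now have $O(\log^5k)$ colors that supply both $\ba$ and $\ba+\bw$, for some
$\ba$. Add a disjoint set supplying $-\ba$.
\end{proof}

\begin{proposition}\label{Pr:Absorb}
Let $|\Delta|\le\lambda/10$. There are disjoint sets $\Theta$ and $\Xi$ of at most
$\lambda/10$ colors each, outside $\Upsilon\cup\Delta$, with the following property.
Suppose that $\Psi$ is disjoint from $\Upsilon\cup\Theta\cup\Xi$, that
$|\Psi|\le k^{0.93}$, and that for some integer $m$ the union
$\Sigma=\Psi\cup\Theta\cup\Xi$ satisfies
\[
|\Sigma|=(2b+1)m,\qquad g(\Sigma)=m\tau.
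\]
Then $\Sigma$ is tileable.
\end{proposition}

\begin{proof}
Put each color outside $\Upsilon\cup\Delta$ into $\Theta$ independently with
probability $k^{-3\delta}$. Note that $2b\cdot3\delta=0.05$. By Chernoff's
inequality we may assume that $|\Theta|\le2k^{1-3\delta}$, and that every
$\alpha\notin\Upsilon$ is the central color of $k^{0.94}$ otherwise disjoint tiles
whose other colors lie in $\Theta$.

Write $G$ as a direct sum of cyclic groups generated by
$\varphi(o_1),\dots,\varphi(o_s)$, of orders $d_i\mid d$, where $s\le\log k$. Put
$\bb_i=[o_i]-[o]$. For every $\ba\in\mathbb{Z}^X$ there is a unique vector
\[
\ba^*=m_0[o]+\sum_im_i\bb_i,\qquad 0\le m_i<d_i\quad(i\ge1),
\]
with $\ba-\ba^*\in\cL$. Here $m_0$ is the coordinate sum of $\ba$, and
$\sum_im_i\varphi(o_i)=\sum_x\ba_x\varphi(x)$. Call this element of $G$ the
\emph{weight} of $\ba$. A color $\alpha\notin\Upsilon$ supplies
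$\ba_\alpha=-\partial e_\alpha$, of weight $-g(\alpha)$. A tile $\Omega$ supplies
$0$, but as a set of single colors it also supplies
$\ba_\Omega=\sum_{\alpha\in\Omega}\ba_\alpha$. The vector $\bb=\ba_\Omega^*$ has
coordinate sum $-2(2b+1)$ and weight $-\tau$, so it does not depend on the tile.

Let $\Xi$ be the union of the following sets, chosen one at a time, disjoint from
each other and from $\Upsilon\cup\Delta\cup\Theta$.
\begin{enumerate}
\item For each $\alpha\in\Theta$, a switch for $\ba_\alpha^*-\ba_\alpha$.
\item $|\Theta|$ sets, each the disjoint union of a tile $\Omega$, a switch for
$\bb-\ba_\Omega$, and a set supplying $-\bb$. Each of them supplies both $0$ and
$-\bb$.
\item For each $i$ and each sign, $|\Theta|$ switches for $\pm d_i\bb_i$.
\end{enumerate}
Only $O(k^{1-3\delta}\log^6k)=o(\lambda)$ colors are used, so Lemma
\ref{Lem:Switch} applies throughout. Note that $\Xi$ is tileable.

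Given $\Psi$, greedily cover its colors by disjoint tiles whose other colors lie in
$\Theta$. Let $\Theta'$ be the rest of $\Theta$. Since $\Sigma\sm\Theta'$ is
tileable, $|\Theta'|=(2b+1)j$ and $g(\Theta')=j\tau$ for some $j\le|\Theta|$. Using
the switches (1) with $\alpha\in\Theta'$ and $j$ of the sets (2), we see that
$\Theta'\cup\Xi$ supplies
\[
\sum_{\alpha\in\Theta'}\ba_\alpha^*-j\bb.
\]
This vector has coordinate sum $0$ and weight $0$. It is therefore
$\sum_ij_id_i\bb_i$ with $|j_i|\le|\Theta|$, and the switches (3) cancel it. So
$\Theta'\cup\Xi$ supplies $0$.
\end{proof}

Proposition \ref{Pr:Absorb} handles only $k^{0.93}$ unforeseen colors. The next
lemma will reduce a linear number of them to this size.

\begin{lemma}\label{Lem:Match}
Fix $0<\eta<1$ and let $m=\lfloor\eta k\rfloor$. There are
$y_1,\dots,y_m,y'_1,\dots,y'_m\in X$ with the following property. For every set
$\Sigma$ of $m+O(1)$ colors there are $m-O(k^{0.9})$ pairs $(i,j)$, with distinct
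first and distinct second coordinates, such that the edges $y_iy'_j$ are firm and
have distinct colors in $\Sigma$.
\end{lemma}

\begin{proof}
Take independent random vertices. Let $\mathbf{v}_{ij}\in\mathbb{R}^\Gamma$ be the
indicator vector of the color of $y_iy'_j$, or zero if this edge is not firm, with
$1/k$ subtracted from every coordinate. Let $B$ be the matrix with rows
$\sum_j\mathbf{v}_{ij}$, so that
$(BB^T)_{ii'}=\sum_{j,j'}\langle\mathbf{v}_{ij},\mathbf{v}_{i'j'}\rangle$.

Each term is $O(1)$, and has second moment $O(1/k)$ unless $i=i'$ and $j=j'$. Terms
with $j\ne j'$ that belong to different sets $\{j,j'\}$ are orthogonal, up to
$O(\varepsilon)$. Thus $(BB^T)_{ii'}$ has second moment $O(k)$ for $i\ne i'$, and
$O(k^2)$ for $i=i'$. So $\E\operatorname{tr}(BB^T)^2=O(k^3)$. We may therefore fix
the vertices so that $B$, and the analogous matrix for the $y'_j$, have operator
norm $O(k^{3/4})$. We may also assume that no $y_i$ or $y'_j$ lies on more than
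$\log k$ of the edges $y_iy'_j$ in any one color.

Given $\Sigma$, consider the tripartite hypergraph of the triples $(i,j,\alpha)$
such that $y_iy'_j$ is firm of color $\alpha\in\Sigma$. Its codegrees are at most
$\log k$. By the norm bounds, the squared deviations of its degrees from $m^2/k$
add up to $O(k^{5/2})$. So all but $O(k^{0.7})$ vertices have degree within
$k^{0.9}$ of $m^2/k$. Delete the others, losing $O(k^{1.7}\log k)$ triples, and take
the largest of the matchings given by Theorem \ref{Thm:MR}.
\end{proof}

\section{Embedding the bulk}\label{Sec:Bulk}

For a set $\Pi$ of $pk$ colors, let $I_\Pi(x,y)$ indicate that $xy$ is firm with
color in $\Pi$. Put
\[
C_\Pi(u,w)=\E_x\,(I_\Pi(u,x)-p)(I_\Pi(w,x)-p),\qquad
\xi(\Pi)=\E_{u,w}\,C_\Pi(u,w)^2,
\]
where $x$, $u$, $w$ are random vertices. Call $\Pi$ \emph{uniform} if
$\xi(\Pi)=O(k^{-\delta})$. The set $\Gamma$ is uniform, and changing
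$O(k^{1-\delta})$ colors preserves uniformity.

If each color of a uniform set $\Pi$ is kept independently with probability $\pi$,
the resulting set $\Pi'$ is likely to be uniform. To see this, recall that the
fourth root of the $4$-cycle density is a norm on symmetric kernels, and that
$\xi(\Pi)$ is the $4$-cycle density of $I_\Pi-p$. The $4$-cycle density of
$I_{\Pi'}-\pi I_\Pi$ has expectation $O(1/k)$, since a random $4$-cycle has distinct
colors with probability $1-O(1/k)$. Finally, $|\Pi'|$ is likely to be within
$k^{2/3}$ of $\pi|\Pi|$.

\begin{proposition}\label{Pr:Bulk}
Fix $\eta>0$. Let $F'$ be a triangle-free graph with at most $k$ vertices and
maximum degree at most $d$. Let $S\subseteq V(F')$ be a set no two members of which
are joined by a path of length at most $3$. Let $\Pi$ be uniform, with
$|\Pi|\ge|E(F')|+\eta k$. Then every map $S\to X$ extends to a map $V(F')\to X$ that
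sends the edges to firm edges of distinct colors in $\Pi$.
\end{proposition}

\begin{proof}
Partition $V(F')\sm S$ into classes $W_1,\dots,W_s$, $s=O(1)$, with these
properties. Vertices in one class are at distance at least $3$; the neighbors of $S$
fill the first classes; and all vertices of $W_i$ have the same number $r_i$ of
\emph{back-neighbors}, that is, neighbors in $S\cup W_1\cup\dots\cup W_{i-1}$. A
neighbor of $S$ has exactly one back-neighbor. Split $\Pi$ at random into uniform
sets $\Pi_0,\dots,\Pi_s$ of sizes $p_ik$, with every $p_i$ bounded away from $0$ and
$p_ik\ge r_i|W_i|$ for $i\ge1$.

Call $x_1,\dots,x_j\in X$, where $j\le d$, \emph{$i$-typical} if a random vertex is
joined to them by firm edges of distinct colors in $\Pi_i$ with probability within
$jk^{-\delta/8}$ of $p_i^j$. Every single vertex is typical. A typical sequence
stays typical, with probability $1-O(k^{-\delta/4})$, when a random vertex $x$ is
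appended. Indeed, for every $Y\subseteq X$,
\[
\E_x\big(\E_u\,\mathbf{1}_Y(u)(I_{\Pi_i}(u,x)-p_i)\big)^2\le\xi(\Pi_i)^{1/2},
\]
and the probability that $ux$ repeats an earlier color has mean $O(1/k)$.

Give each vertex of $F'-S$ a list of $D=\lfloor k^{\delta/(100d)}\rfloor$
independent random vertices. A \emph{choice} for a set of vertices of $F'$ takes an
entry from each list, and the prescribed image for a vertex of $S$. We record three
likely events, each of which concerns all choices at once.

\smallskip
(i) Call a vertex of $F'-S$ \emph{spoiled} if some choice for some set of its
neighbors fails to be $i$-typical for some $i$. It has at most one neighbor in $S$,
so this has probability $O(D^dk^{-\delta/4})$. Hence only $o(k)$ vertices are
spoiled.

\smallskip
(ii) An \emph{option} for $v\in W_i$ is a choice for $v$ and its back-neighbors. It
determines $r_i$ colors. Two options \emph{clash} if they belong to different
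vertices of one class and share two colors, or if they belong to the same vertex,
differ only in its own entry, and share one color. These events have probability
$O(k^{-2})$ and $O(k^{-1})$, respectively. (In the first case $r_i\ge2$, so all the
entries involved are independent random vertices.) The expected number of clashes is
$O(D^{2d+2})$, so there are only $o(k)$.

\smallskip
(iii) Fix $i$ with $r=r_i\ge1$, and write $p=p_i$. For $\mathbf{x}=(x_1,\dots,x_r)$
let $P_j(\alpha)$ be the probability that a random vertex $u$ is joined by firm
edges to $x_j$ in color $\alpha$, and to the other $x_l$ in colors from $\Pi_i$. Put
\[
f_{\mathbf{x}}(\alpha)=\sum_{j=1}^r\big(kP_j(\alpha)-p^{r-1}\big).
\]
We claim that for all choices $\mathbf{x}(v)$ for the back-neighbors of the vertices
$v\in W_i$,
\begin{equation}\label{Eq:Load}
\sum_\alpha\Big(\sum_{v\in W_i}f_{\mathbf{x}(v)}(\alpha)\Big)^2=o(k^3).
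\end{equation}
For $r=1$ we have $f_{\mathbf{x}}=O(\varepsilon)$. Let $r\ge2$, and let
$\mathbf{x}$, $\mathbf{x}'$ be independent random tuples. Up to $O(k\varepsilon)$,
the inner product of the $j$th term of $f_{\mathbf{x}}$ with the $j'$th term of
$f_{\mathbf{x}'}$ is $k\,\E\,h(u)h'(u')$. Here $u$ and $u'$ are random firm
neighbors of $x_j$ and $x'_{j'}$ in one random color,
\[
h(u)=\prod_{l\ne j}I_{\Pi_i}(u,x_l)-p^{r-1},
\]
and $h'$ is defined likewise. Square $\E\,h(u)h'(u')$ by taking an independent copy
$(w,w')$ of $(u,u')$. Averaging over the $x_l$, $l\ne j$, turns $h(u)h(w)$ into
$O(|C_{\Pi_i}(u,w)|+\varepsilon)$, while $|h'|\le1$. As $u$ and $w$ are independent
and almost uniformly distributed, the mean square is $O(k^{-\delta/2})$. Hence
$\E|\langle f_{\mathbf{x}},f_{\mathbf{x}'}\rangle|=O(k^{1-\delta/4})$. The sum of
$|\langle f_{\mathbf{x}(v)},f_{\mathbf{x}(v')}\rangle|$ over all $v\ne v'$ and all
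choices for their back-neighbors thus has expectation $O(k^{3-\delta/4}D^{2d})$. The
terms with $v=v'$ contribute $O(k^2)$, and \eqref{Eq:Load} follows.

\smallskip
Now expose the lists class by class, and map the vertices to entries of their lists.
If $r_i=0$, take any entries. Otherwise form a hypergraph on $W_i\cup\Pi_i$ as
follows. For each $v\in W_i$ whose back-neighbors have an $i$-typical image, and each
entry of its list that is joined to this image by firm edges of distinct colors in
$\Pi_i$, take $v$ together with these colors as an edge.

Given the past, every degree is a sum of independent indicators with mean $O(D)$, so
it is likely that all degrees are within $o(D)$ of their means. The mean is
$(p^r+o(1))D$ for each $v$ just described. For a color $\alpha$ it is at most
\[
\frac Dk\Big(r|W_i|p^{r-1}+\sum_{v\in W_i}f_{\mathbf{x}(v)}(\alpha)\Big),
\]
which by \eqref{Eq:Load} is at most $(p^r+o(1))D$ for all but $o(k)$ colors. Delete
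the edges at the exceptional colors and the edges in clashes, $o(kD)$ in all. What
remains has codegrees at most $1$, maximum degree at most $(p^r+o(1))D$, and at least
$(|W_i|-o(k))p^rD$ edges. By Theorem \ref{Thm:MR}, a matching covers all but $o(k)$
vertices of $W_i$. Map the covered vertices accordingly. The others \emph{fail}, and
take arbitrary entries.

Finally, erase the images of the failed vertices and of all neighbors outside $S$ of
spoiled vertices. Only $o(k)$ vertices are erased, and the surviving edges are firm,
with distinct colors in $\Pi_1\cup\dots\cup\Pi_s$. The surviving neighbors of each
erased vertex have a $0$-typical image, because a spoiled vertex has at most one
surviving neighbor. Map the erased vertices again, one at a time, using colors from
$\Pi_0$. At each step a fraction at least $p_0^d-o(1)$ of $X$ is suitably joined to
the neighbors already mapped. Only a fraction $o(1)$ repeats a color used before, or
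destroys typicality for a vertex yet to be mapped. So the process can be completed.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

There is a constant $c_2>0$ such that $F$ has $c_2k$ edges at pairwise distance at
least $10$; call them \emph{sites}. Because of the girth, each site is the central
edge of a subtree of $F$ shaped like a tile, which we call a \emph{patch}. Let
$p=c_2/4$, and fix $\eta>0$ with $\eta\le p$ and $2b\eta<c_1p^b/2$.

\smallskip\emph{Setting colors aside.}
Take the fixtures of Proposition \ref{Pr:Sum}, and let $\Delta$ be the set of their
colors. Take $\Theta$ and $\Xi$ from Proposition \ref{Pr:Absorb}. Then
$\Phi=\Upsilon\cup\Delta\cup\Theta\cup\Xi$ has $O(k^{1-\delta})$ elements. Take $m$
and the vertices $y_i$, $y'_j$ from Lemma \ref{Lem:Match}.

Put each color into a set $\Pi$ independently with probability $p$. It is likely that
$|\Pi|\le3pk/2$, that
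\[
\Gamma'=\Gamma\sm(\Pi\cup\Phi)
\]
is uniform, and that $\Pi\sm\Phi$ contains $c_1p^bk/2$ disjoint caps at each $y_i$
and at each $y'_j$. Fix such a $\Pi$, and greedily choose $2m$ disjoint caps in
$\Pi\sm\Phi$, one at each $y_i$ and one at each $y'_j$. The colors of
$\Pi\cup\Upsilon$ that lie neither in these caps nor in $\Delta\cup\Theta\cup\Xi$ are
called \emph{stray}. Let
\[
P=m+\left\lceil\frac{|\Theta|+|\Xi|}{2b+1}\right\rceil.
\]

\smallskip\emph{Mapping everything but the patches.}
We use distinct sites for three purposes. For each fixture, we map a star or double
star of $F$ at one site onto it. For each stray color $\alpha$, we map one site onto
$e_\alpha$. At $P$ further sites we reserve the patches, and map only their leaves,
to the hubs, as in a tile. There are enough sites for all this.

Let $F'$ be obtained from $F$ by deleting the edges and the inner vertices of all
these trees, and let $S$ be the set of their leaves. The trees have diameter at most
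$7$ and lie at distance at least $4$ from each other. Since $F$ has girth at least
$11$, no two members of $S$ are joined in $F'$ by a path of length at most $3$. As $F$
has exactly $k$ edges,
\[
|\Gamma'|-|E(F')|=(2b+1)P-2bm-|\Theta|-|\Xi|=m+O(1).
\]
By Proposition \ref{Pr:Bulk}, with $\eta/2$ in place of $\eta$, our map extends over
$F'$ with distinct colors from $\Gamma'$. Call the resulting map $f$.

\smallskip\emph{Tiling the rest.}
Let $\Sigma$ be the set of colors not yet used by $f$. It is disjoint from
$\Upsilon$, and $|\Sigma|=(2b+1)P$. We compute $g(\Sigma)$. Each edge of $F$ outside
the patches and fixtures is mapped to an edge $xy$ whose color has $g$-value
$\varphi(x)+\varphi(y)$. A leaf of a patch or fixture lies on $d-1$ such edges, an
inner vertex on none, and every other vertex on $d$. So the colors of these edges
have $g$-sum $-P\tau-\sigma$, where $\sigma$ is the sum of $\varphi$ over the leaves
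of the fixtures. By Proposition \ref{Pr:Sum}, $g(\Delta)=g(\Gamma)+\sigma$. Therefore
\[
g(\Sigma)=g(\Gamma)-g(\Delta)+P\tau+\sigma=P\tau.
\]

The set $\Sigma$ consists of $\Theta$, $\Xi$, the $2m$ caps, and $m+O(1)$ colors of
$\Gamma'$. By Lemma \ref{Lem:Match}, these last colors and the caps can be assembled
into disjoint tiles, except for a set $\Psi$ of $O(k^{0.9})$ colors. Removing a tile
lowers the size by $2b+1$ and the $g$-sum by $\tau$. So Proposition \ref{Pr:Absorb}
shows that $\Psi\cup\Theta\cup\Xi$ is tileable. Thus $\Sigma$ is a disjoint union of
$P$ tiles.

All tiles have their leaves at the same hubs, so we may map the $P$ patches onto these
$P$ tiles in any order. Now $f$ sends the edges of $F$ to edges of distinct colors.
Lemma \ref{Lem:Clean}(2) applies, with $T$ the set of vertices playing the centers of
the fixtures, and yields a colorful copy of $F$. Theorem \ref{Thm:Main} is proved.
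\qed

\section{Avoidable graphs}\label{Sec:Limits}

Given a balanced coloring on a set $W$, color a pair of elements of $W^j$ according to
the first coordinate in which they differ. This \emph{lexicographic power} is again
balanced. Axenovich and Clemen \cite{AC} used it to avoid cliques; we apply it to
sparser graphs.

\begin{proposition}\label{Pr:Expander}
There is an absolute constant $C$ such that a $d$-regular graph $F$ on $v$ vertices is
avoidable whenever $d\ge C\log v$ and its second largest eigenvalue is at most $d/2$.
\end{proposition}

\begin{proof}
Let $k=dv/2$ and $W=\mathbb{Z}/(4k+1)\mathbb{Z}$. Pair the $2k$ classes $\{\pm a\}$,
$a\ne0$, uniformly at random, and color $xy$ by the pair that contains the class of
$x-y$. This coloring is balanced.

Suppose that some lexicographic power contains a colorful $F$, and let
$f\colon V(F)\to W$ be the first coordinate that is not constant on it. The edges
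between different fibers of $f$ are mapped to edges of distinct colors. By the
eigenvalue bound, at least $d|S|/4>|S|$ edges leave any nonempty set $S$ of at most
$v/2$ vertices. A vertex has at most one neighbor in a fiber other than its own, so no
fiber has more than $v/2$ vertices. Hence at least $dv/8=k/4$ edges join different
fibers.

For a fixed $f$, these edges can have distinct colors only if they lie in distinct
classes, no two of which are paired. Exposing the partners of $\lfloor k/12\rfloor$ of
these classes one at a time bounds the probability of this by
$(11/12)^{\lfloor k/12\rfloor}$. There are only $(4k+1)^v$ maps $f$, so for large $C$
some pairing defeats all of them.
\end{proof}

For distinct primes $p,q\equiv1\pmod4$ with $q>2\sqrt p$, Lubotzky, Phillips and
Sarnak \cite{LPS} construct a $(p+1)$-regular graph on between $q^3/3$ and $q^3$
vertices, with second largest eigenvalue at most $2\sqrt p$ and girth at least
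$2\log_pq$. Take $q$ close to $2^{cp}$, for a small constant $c>0$. Then Proposition
\ref{Pr:Expander} gives avoidable graphs with $k$ edges and girth of order
$\log k/\log\log k$. It also shows that $k_0(d)$ is at least exponential in $d$ for
infinitely many $d$.

Nor can Theorem \ref{Thm:Main} be extended to all graphs of bounded degree.

\begin{proposition}
Let $r\ge3$ be odd, and write $2^r-1=3m+1$. The disjoint union of $m$ triangles and
one edge is avoidable.
\end{proposition}

\begin{proof}
Color the pair $xy$ in $(\mathbb{Z}/2\mathbb{Z})^r$ by $x+y$, and take a lexicographic
power. The vertices of a colorful triangle are pairwise different in the first
coordinate where they do not all agree, so its colors add up to $0$. All $2^r-1$
colors add up to $0$ as well. The remaining edge would need the color $0$, which does
not occur.
\end{proof}

\begin{problem}
For fixed $d$, are all but finitely many triangle-free graphs of maximum degree at most
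$d$, without isolated vertices, unavoidable?
\end{problem}

\end{document}
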